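# Probability and Charge in the Klein-Gordon Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that a charged Klein-Gordon particle has no causal position probability. Any continuous dependence of the probability on the wave function is admitted, however nonlinear or nonlocal. If a weak electric field cannot change the probability outside its light cone, even to first order, then the probability does not depend on the wave function at all. For the Dirac equation, the same requirements and translation covariance single out the density $\psi^\dagger\psi$. For every translation covariant Klein-Gordon probability, one strong pulse can transmit an almost perfect superluminal signal.

*Keywords*: Relativistic Quantum Mechanics, Klein-Gordon Equation, Born Rule, No-Signalling

## 1. Introduction

In an external 4-potential, the Klein-Gordon (KG) equation reads
$$(\Box_A+m^2)\phi=0,\qquad \Box_A=(\partial_\mu+iA_\mu)(\partial^\mu+iA^\mu). \tag{1}$$
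Its conserved density takes both signs, and its standing as a one-particle equation has long been disputed. Comay [1] argued that a KG field has no probability density, that it cannot interact with an electromagnetic field, and that the Dirac field escapes both objections.

Neither objection can be maintained separately. The second rests on the appearance of $A_\mu$ in the source of the Maxwell equations. That term, however, completes the current to the gauge invariant expression $i(\phi^*\partial_\mu\phi-\phi\,\partial_\mu\phi^*)-2A_\mu|\phi|^2$ of Pauli and Weisskopf [2]. The first objection concerns local expressions like $\phi^*\phi$. For free particles of positive energy, nonlocal currents with a positive density were found in [3]. They are now known to give a fully causal, Poincaré covariant localization [4,5]. Mostafazadeh and Zamani [6] define probabilities for both signs of the energy and discuss background fields.

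The remaining question is whether a KG particle can have probability and charge *together*. Pair creation and the Klein paradox are the customary reasons for doubting this (see the discussion in [6]), but they do not examine every possible definition of probability. The no-go theorems of [7,8] assume positive energy and probabilities that are expectation values of operators, and the free localizations of [4,5] evade them. The uniqueness theorems of [9,10] assume a density that is a local function of the field. The present work answers the question in the negative without any of these assumptions.

Units with $\hbar=c=1$ are used, the metric is $(1,-1,-1,-1)$, and $m>0$. The nonzero charge is absorbed in $A_\mu$. Balls are open, and $E_{jk}$ denotes a matrix unit.

The guiding principle is that a field cannot change probabilities outside its future light cone. No-signalling was applied to position measures in [11], where the sender makes a measurement. Here the sender switches on a field. Some of the tools have precedents:

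- Born's rule was derived from no-signalling, symmetry and freely assumed local operations on separated wave packets in [12]. The additivity argument used below for the Dirac field is of that kind, but the operations are obtained from the wave equation and no symmetry is assumed.
- Commutator methods are standard in control theory. In [13] they give approximate controllability of the real KG equation on a torus by scalar potentials.
- The recovery of bilocal operators from currents has an analogue in field theory [14].

Section 2 classifies the probabilities allowed by weak fields. Section 3 finds the size of the violation in strong fields. Section 4 discusses the assumptions and extends the result to spin 1.

## 2. The Weak Field Regime

Both free equations have the form $\partial_tu=Gu$. For the KG field,
$$u=(\phi,\Pi),\quad G=\begin{pmatrix}0&1\\ \nabla^2-m^2&0\end{pmatrix},\quad q(u,u')=i\!\int(\phi^*\Pi'-\Pi^*\phi')\,d^3x ,$$
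and the data lie in the energy space $\mathcal H=H^1\oplus L^2$. For the Dirac field,
$$G=-\boldsymbol\alpha\cdot\nabla-im\beta,\qquad q(u,u')=\int u^\dagger u'\,d^3x,\qquad \mathcal H=L^2 .$$
In both cases $G^2=\nabla^2-m^2$, and $q(u,u')=\int u^\dagger\eta u'\,d^3x$ with a constant invertible Hermitian matrix $\eta$. The group $U(t)=e^{tG}$ preserves $q$ and the norm of $\mathcal H$, and propagates at speed at most 1. The set of *states* is
$$\mathcal S=\{u\in\mathcal H:\ q(u,u)=1\}.$$
For an open set $O\subset\mathbb R^3$, $\mathcal H(O)$ is the closure in $\mathcal H$ of the smooth data with compact support in $O$.

Position is measured at $t=0$. A *pulse* is a smooth real potential with compact support in $t<0$. Its *shadow* is the intersection of the causal future of its support with $t=0$. Let $S_Au$ be the data at $t=0$ of the solution that equals $U(t)u$ before the pulse. The operator $S_A$ is bounded and preserves $q$, and $S_Au=u$ outside the shadow.

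For an *electric* pulse $A=(V,\mathbf 0)$, both equations become $\partial_tu=(G-iV)u$, where $\Pi=(\partial_t+iV)\phi$ in the KG case. The Dyson series gives, in operator norm,
$$S_{\epsilon A}=1+\epsilon X+O(\epsilon^2),\qquad X=-i\int U(-t)V(t)U(t)\,dt. \tag{2}$$

A probability rule $u\mapsto P_u$ is asked to satisfy three requirements.

**A.** For each $u\in\mathcal S$, $P_u$ is a Borel probability measure on $\mathbb R^3$.

**B.** For each continuous $g$ of compact support, $P_u(g)=\int g\,dP_u$ is continuous in $u$.

**C.** If $A$ is an electric pulse, $u\in\mathcal S$, and such a $g$ is supported outside the shadow, then
$$P_{S_{\epsilon A}u}(g)=P_u(g)+o(\epsilon)\qquad(\epsilon\downarrow0).$$

Requirement C forbids superluminal signals only to first order in the field. No uniformity in $u$ or $A$ is demanded.

**Theorem 1.** *(i) For the KG field, A–C hold if and only if $P_u$ is a probability measure independent of $u$.*

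*(ii) For the Dirac field, A–C hold if and only if*
$$P_u=\lambda\,u^\dagger u\,d^3x+\nu, \tag{3}$$
*where $\lambda\in[0,1]$ and the positive measure $\nu$, of mass $1-\lambda$, are independent of $u$.*

A finite translation invariant measure is zero. Hence the KG field has no translation covariant rule obeying A–C, and the Dirac field has exactly one, namely Born's.

The rules listed in the theorem clearly satisfy A–C, so only necessity needs proof. It rests on the following statement, valid for both fields.

**Lemma 1.** *Assume A–C. Let $O$ be open and connected, and let $u,v\in\mathcal S$ satisfy $u-v\in\mathcal H(O)$. Then $P_u=P_v$ outside $\bar O$. In particular, $P_u(\bar O)=P_v(\bar O)$.*

*Proof.* Fix $g$ with compact support outside $\bar O$ and put $F(u)=P_u(g)$. Let $\#$ denote the adjoint with respect to $q$. Let $\mathfrak g$ be the set of bounded operators $X$ such that $X^\#=-X$ and $F\circ e^{sX}=F$ on $\mathcal S$ for all real $s$. By B and the Lie-Trotter formulas for sums and commutators, $\mathfrak g$ is a real Lie algebra. It also contains the strong limits of its bounded sequences, since the exponentials then converge strongly.

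*Step 1: pulses give elements of $\mathfrak g$.* Let $A$ be an electric pulse with shadow in $O$, and let $X$ be given by (2). We use an ordering argument of Brezis-Browder type [15]. Fix $u\in\mathcal S$ and $s,\delta>0$. On $[0,s]\times\mathcal S$, write $(r,w)\preceq(r',w')$ if
$$\|e^{-r'X}w'-e^{-rX}w\|\le\delta(r'-r),\qquad |F(w')-F(w)|\le\delta(r'-r).$$
Every chain converges as $r$ approaches its supremum, and by B the limit is an upper bound. So there is a maximal $(r,w)\succeq(0,u)$. If $r<s$, then (2) and C show that $(r+\epsilon,S_{\epsilon A}w)$ is larger for small $\epsilon$. Hence $r=s$. Letting $\delta\to0$ gives $F(e^{sX}u)=F(u)$. Negative $s$ follows by inversion, so $X\in\mathfrak g$.

Now take $V=-\theta(t)f(x)$, with $\theta\ge0$ tending to $\delta(t+\tau)$. We obtain
$$X_{f,\tau}=U(\tau)\,if\,U(-\tau)\in\mathfrak g \tag{4}$$
whenever $f$ is real and smooth, has compact support, and the closed $\tau$-neighbourhood of this support lies in $O$. The value $\tau=0$ is included.

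*Step 2: kernels.* Consider integral operators with smooth matrix kernels $K(x,y)$ of compact support in $O\times O$. Their adjoints are $K^\#(x,y)=\eta^{-1}K(y,x)^\dagger\eta$. Put $\widehat K=K-K^\#$, and let $\mathfrak k$ be the set of these kernels for which $\widehat K$ and $\widehat{iK}$ lie in $\mathfrak g$. This is a complex vector space, stable under $\#$. Since $H^1\subset\mathcal H\subset L^2$, the operator norm of $K$ is at most $C\|K\|_{H^1(\mathbb R^6)}$. Thus $\mathfrak k$ is closed, among these kernels, under convergence in $H^1(\mathbb R^6)$.

Let $D,D'\subset O$ be disjoint balls, and let $\mathfrak k(D,D')$ consist of the members of $\mathfrak k$ with compact support in $D\times D'$. Take $f$ supported in $D$ and $\tau$ small. By finite propagation speed, $X=X_{f,\tau}$ satisfies $KX=XK^\#=0$ for every $K$ supported in $D\times D'$. Therefore
$$[X,\widehat K]=\widehat{XK}. \tag{5}$$
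So left multiplication by $X_{f,\tau}$ preserves $\mathfrak k(D,D')$. Differentiating repeatedly at $\tau=0$, we find the same for the differential operators
$$f,\quad [G,f],\quad [G,[G,f]],\ \dots$$
These operators are local and $K$ has compact support, so $f$ may now be any smooth function. They generate a complex algebra which is stable under $[G,\cdot\,]$.

This algebra contains every constant matrix. For the KG field this follows from
$$[[G,x^1],x^1]=2E_{21},\qquad [G,E_{21}]=E_{11}-E_{22},\qquad E_{11}[G,E_{11}]=-E_{12}.$$
For the Dirac field, with $\Gamma=\alpha_1\alpha_2\alpha_3$, it follows from
$$[G,x^j]=-\alpha_j,\qquad [G,\Gamma]=-2im\beta\Gamma .$$
Hence $\mathfrak k(D,D')$ is stable under left multiplication by smooth matrix functions of $x$. Applying $\#$ gives the same for right multiplication by functions of $y$.

Call distinct points $x,y$ *linked* if $\mathfrak k$ contains all smooth kernels supported in some neighbourhood of $(x,y)$. For this it suffices that $K(x,y)\neq0$ for one $K\in\mathfrak k(D,D')$. Indeed, matrix units isolate a nonvanishing entry of $K$ and move it to any position. Sums of products of functions of $x$ and of $y$ then approximate any smooth multiplier.

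*Step 3: nearby points are linked.* Put $\omega=(m^2-\nabla^2)^{1/2}$. Then $U(t)=(\partial_t+G)\,\omega^{-1}\sin\omega t$. For $|x|<|t|$, the kernel of $\omega^{-1}\sin\omega t$ is $\operatorname{sgn}(t)\Delta(t,x)$, where $\Delta$ is the entire function
$$\Delta=-\frac{m}{4\pi}\frac{J_1(m\sqrt{t^2-x^2})}{\sqrt{t^2-x^2}}=-\frac{m^2}{8\pi}\Big(1-\frac{m^2(t^2-x^2)}8+\cdots\Big).$$
Inside the light cone, the kernel of $U(t)$ is therefore $\operatorname{sgn}(t)M(t,x)$, with $M=(\partial_t+G)\Delta$. For the KG and Dirac fields respectively,
$$\frac{M(0,0)}{\Delta(0,0)}=\begin{pmatrix}0&1\\-m^2/4&0\end{pmatrix},\qquad \frac{M(0,0)}{\Delta(0,0)}=-im\beta. \tag{6}$$
So for small $\tau$ the matrices $M(\pm\tau,x)$ are invertible for all $|x|<\tau$.

Fix $z\in O$ and such a $\tau$, with the closed ball of radius $\tau$ about $z$ contained in $O$. Let $x_0\ne y_0$ be interior points of this ball. Surround them by disjoint balls $D,D'$ whose closures lie in its interior. Choose real cutoffs $\chi_1,\chi_2$, supported in $D,D'$ and equal to 1 at $x_0,y_0$. Let $f\geq0$ have integral 1 and be concentrated near $z$. Then $K=\chi_1X_{f,\tau}\chi_2$ has the smooth kernel
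$$-i\chi_1(x)\chi_2(y)\int M(\tau,x-\xi)\,f(\xi)\,M(-\tau,\xi-y)\,d^3\xi .$$
It is nonzero at $(x_0,y_0)$ if the support of $f$ is small enough. Moreover,
$$\widehat K=[i\chi_1,[i\chi_2,X_{f,\tau}]],\qquad \widehat{iK}=[i\chi,\widehat K],$$
where $\chi$ is real, supported in $D$, and equal to 1 on the support of $\chi_1$. By (4), $K\in\mathfrak k$. Thus $x_0$ and $y_0$ are linked.

*Step 4: $\mathfrak k$ contains all kernels.* Linking is symmetric. Let $K_1,K_2$ be supported near $(x,y)$ and $(y,z)$, where the three points are distinct. Then
$$[\widehat K_1,\widehat K_2]=\widehat{K_1K_2},$$
and likewise with $iK_1$ in place of $K_1$. So "equal or linked" is an equivalence relation. Its classes are open by Step 3, and $O$ is connected. Hence any two distinct points are linked.

By a partition of unity, $\mathfrak k$ contains all kernels supported off the diagonal. Cutting a smooth kernel off within distance $\delta$ of the diagonal changes it by $O(\delta^{1/2})$ in $H^1(\mathbb R^6)$, because the diagonal has codimension 3. Thus $\mathfrak k$ contains every smooth kernel of compact support in $O\times O$. In particular, taking norm limits,
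$$iQ_h\in\mathfrak g\quad\text{for all }h\in\mathcal H(O),\qquad Q_hw=q(h,w)\,h. \tag{7}$$

*Step 5: $F(u)=F(v)$.* Put $h=v-u$ and $\kappa=q(h,h)$. Since $Q_h^2=\kappa Q_h$,
$$e^{isQ_h}=1+cQ_h,\qquad c=(e^{is\kappa}-1)/\kappa ,$$
with $c=is$ if $\kappa=0$. These values of $c$ exhaust the solutions of $c+c^*+\kappa|c|^2=0$. If $q(h,u)\ne0$, then $c=1/q(h,u)$ is a solution, because $q(v,v)=q(u,u)$. For this $c$ we have $(1+cQ_h)u=v$, and (7) gives $F(u)=F(v)$.

Suppose that $q(h,u)=0$, that is, $q(v,u)=1$. If neither state vanishes identically on $O$, choose $k\in\mathcal H(O)$ with $q(k,u)\ne0$ and $q(k,v)\ne0$. For small $s\neq0$, the state $u'=e^{isQ_k}u$ has $F(u')=F(u)$ and $q(v,u')\ne1$. The previous case then applies to $u'$ and $v$.

Finally, suppose that $u$ vanishes on $O$ and $h\neq0$. Then $\kappa=0$, so $u+sh\in\mathcal S$. We have just shown that $F(u+sh)=F(v)$ for $0<s\le1$, and B allows $s\to0$. The case where $v$ vanishes on $O$ is symmetric. ∎

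*Proof of Theorem 1(i).* The special feature of the KG field is that charge of either sign can be added anywhere. Let $b$ be real, smooth and supported in a given ball, with $2\int b^2=1$. Given $w\in\mathcal H$ and a real $\kappa$, put $k=|\kappa|^{1/2}e^{i\vartheta}(b,-i\operatorname{sgn}(\kappa)\,b)$. Choose $\vartheta$ so that $\operatorname{Re}q(k,w)=0$. Then
$$q(w+k,w+k)=q(w,w)+\kappa. \tag{8}$$

Let $u,v\in\mathcal S$, and let $D,D'$ be concentric balls with $\bar D\subset D'$. Take a cutoff $\chi$ supported in $D'$ and equal to 1 near $\bar D$. By (8), there is a $k$ supported in $D'\setminus\bar D$ such that
$$w=\chi u+(1-\chi)v+k$$
lies in $\mathcal S$. Now $w-u\in\mathcal H(\mathbb R^3\setminus\bar D)$ and $w-v\in\mathcal H(D')$. Two applications of Lemma 1 give
$$P_u(D)=P_w(D)\le P_w(\bar D')=P_v(\bar D').$$
Let both radii decrease to a common value, and then exchange $u$ and $v$. It follows that $P_u$ and $P_v$ agree on all closed balls. Their convolutions with radial mollifiers therefore agree, so $P_u=P_v$. ∎

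*Proof of Theorem 1(ii).* Here $\mathcal H(O)=L^2(O)$. If two states vanish on a ball, Lemma 1, applied to its exterior, shows that their measures agree on that ball. Any two balls admit a state vanishing on both. So these restrictions define one measure $\nu$, of mass at most 1, and
$$\sigma_u=P_u-\nu$$
is concentrated on the support of $u$. Its total mass is $\lambda=1-\nu(\mathbb R^3)$.

Let $u$ and $v$ vanish near the boundary of a ball $D$ and satisfy $\int_Du^\dagger u=\int_Dv^\dagger v=s$. The function $w$ equal to $u$ in $D$ and to $v$ outside is a state. Lemma 1 gives $\sigma_u(D)=\sigma_w(D)=\sigma_v(D)$. Call this number $\Lambda_D(s)$.

If $D\subset D'$, a state supported away from $\bar D'\setminus D$ shows that $\Lambda_D=\Lambda_{D'}$. Hence $\Lambda_D=\Lambda$ is independent of $D$. Placing two disjoint balls inside a third gives
$$\Lambda(s+s')=\Lambda(s)+\Lambda(s'),\qquad s+s'\le1 .$$
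As $\Lambda$ is bounded and $\Lambda(1)=\lambda$, we get $\Lambda(s)=\lambda s$.

Now let $u$ have compact support in a finite union of disjoint balls of diameter less than $\delta$. The measures $\sigma_u$ and $\lambda u^\dagger u\,d^3x$ give each ball the same mass. Their total variations are at most 2 and 1. Thus
$$\Big|\sigma_u(g)-\lambda\int g\,u^\dagger u\,d^3x\Big|\le3\sup_{|x-y|\le\delta}|g(x)-g(y)| .$$
For each $\delta$ such states are dense in $\mathcal S$, by Vitali's covering theorem. By B the inequality holds for all states, and $\delta\to0$ gives (3). ∎

The proof used the coupling only through (2) and the conservation of $q$. Part (i) therefore remains true if one adds to (1) any real potential that is supported in the pulse and is $O(\epsilon^2)$. This covers both couplings of the complex field examined in [1], with and without the term $A_\mu A^\mu\phi$.

## 3. The Strong Field Regime

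Theorem 1 leaves room for two hopes. The signals might always be small, or they might be avoided by preparing the particle with positive energy. It is now shown, for the minimal coupling (1), that both hopes fail.

A zero of a smooth complex function is *regular* if the differential there has real rank 2. Call a KG state *regular* if its data are smooth and all zeros of $\phi(0,\cdot)$ are regular. We use the following consequence of Sard's theorem.

(∗) If $\psi$ and $\chi\ge0$ are smooth, then for almost every $c\in\mathbb C$ all zeros of $\psi+c\chi$ in $\{\chi>0\}$ are regular. Where $\chi=0$, the value and the differential of $\psi$ are unchanged.

The first assertion follows by taking $-c$ to be a regular value of $\psi/\chi$. The second holds because $d\chi=0$ at a minimum.

Positive energy means $\Pi=-i\omega\phi$. Gaussian packets of positive energy are regular. By (∗) with a Gaussian $\chi$, regular states are dense among all states of positive energy.

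**Theorem 2.** *Let a KG rule satisfy A and B and be covariant under spatial translations. Let $u$ be a regular state, and let $R,T,\varepsilon>0$. Then there is a pulse $A$, supported in $-T<t<0$, $|x|>R+T$, such that*
$$P_{S_Au}(|x|\le R)<\varepsilon .$$

For large $R$, the undisturbed probability $P_u(|x|\le R)$ exceeds $1-\varepsilon$. So one arbitrarily brief pulse, whose shadow misses the detector, turns an almost certain detection into an almost certain non-detection. The proof needs a controllability result.

**Lemma 2.** *Let $O$ be open and connected, let $u$ be regular, and let $v\in\mathcal S$ satisfy $v-u\in\mathcal H(O)$. For every $T>0$, $v$ is a limit of states $S_Au$ with $A$ supported in $(-T,0)\times O$.*

*Proof. Step 1: an interpolating field.* By approximation and (8), we may assume that $v-u$ is smooth with compact support in $O$. We may also assume that $v$ is regular. To see this, apply (∗) to $\phi_v$, with a small $c$ and with $\chi\in C_c^\infty(O)$ positive on the support of $v-u$. Restore the charge by adding to $\Pi_v$ a small real multiple of $i\chi'\phi_v$. Here $\chi'\ge0$ is a fixed bump in $O$, placed where $\phi_v=\phi_u\neq0$.

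Choose a bounded connected open set $O'$ containing the support of $v-u$, with closure in $O$. Let $\phi_u,\phi_v$ now denote the free solutions. Decrease $T$ so that both have only regular zeros on $[-T,0]\times\bar O'$, and so that their difference stays supported in a compact subset of $O'$. Put $\Omega=(-T,0)\times O'$ and
$$\phi=\phi_u+\theta(t)(\phi_v-\phi_u)+c\chi .$$
Here $\theta$ is smooth and equals 0 near $-T$ and 1 near 0. The function $\chi\in C_c^\infty(\Omega)$ is nonnegative, and is positive on a compact set outside which the first two terms sum locally to $\phi_u$ or $\phi_v$.

By (∗), $c$ can be chosen so that all zeros of $\phi$ in $\Omega$ are regular. They form a closed submanifold $Z$ of codimension 2, so $\Omega\setminus Z$ is connected. The function $f=-(\Box+m^2)\phi$ belongs to $C_c^\infty(\Omega)$. Since $\partial_\mu\operatorname{Im}(\phi^*\partial^\mu\phi)=-\operatorname{Im}(\phi^*f)$ and $u,v$ have equal charges,
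$$\int\operatorname{Im}(\phi^*f)\,d^4x=0. \tag{9}$$

*Step 2: a linear problem.* We find real $A^\mu,W\in C_c^\infty(\Omega)$ such that
$$\mathcal L(A,W):=2iA^\mu\partial_\mu\phi+i(\partial_\mu A^\mu)\phi+W\phi=f. \tag{10}$$
Observe that
$$\operatorname{Im}\big(\phi^*\mathcal L(A,W)\big)=\partial_\mu(|\phi|^2A^\mu). \tag{11}$$
Thus subtracting any $\mathcal L(A,W)$ from $f$ preserves (9).

First $f$ is removed near $Z$. By a partition of unity, it suffices to treat a piece $f_1$ supported in a chart with coordinates $(z,y)$. Here $z=\phi$ ranges over a disc centred at 0, and $y$ over an open set of $\mathbb R^2$. Write the volume element as $\rho\,d^2z\,d^2y$.

Let $A_1$ be the real vector field with no $y$-components that satisfies $2iA_1^\mu\partial_\mu\phi=f_1$. Then
$$f_1-\mathcal L(A_1,0)=i\gamma\phi,\qquad \gamma=-\partial_\mu A_1^\mu .$$
Let $Y$ be the radial vector field of the $z$-plane, so that $Y\phi=\phi$. For a real function $a$,
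$$\mathcal L(aY,0)=i\phi\,\rho^{-1}(4+Y)(\rho a).$$
This equals $i\gamma\phi$ for the smooth function $a$ defined by
$$(\rho a)(z,y)=\int_0^1s^3(\rho\gamma)(sz,y)\,ds .$$
Multiply $a$ by a cutoff in $z$ equal to 1 near 0. The resulting vector field has compact support in the chart, and the remainder vanishes near $Z$.

We are left with $f\in C_c^\infty(\Omega\setminus Z)$ satisfying (9). On a connected open set, a test function of integral zero is the divergence of a smooth vector field of compact support [16]. So we can solve $\partial_\mu(|\phi|^2A^\mu)=\operatorname{Im}(\phi^*f)$ in $\Omega\setminus Z$. By (11), $W=(f-\mathcal L(A,0))/\phi$ is then real. This proves (10).

*Step 3: elimination of $W$.* Put $W'=W+A_\mu A^\mu$. Equation (10) says that
$$(\Box_A+m^2+W')\phi=0 .$$
The scalar potential $W'$ can be imitated by averaging a rapidly oscillating electromagnetic potential. Take a real $\zeta\in C_c^\infty(\Omega)$ equal to 1 on the support of $W'$. Put $a=(W'-\zeta)/2$ and $b=(W'+\zeta)/2$, so that $b^2-a^2=W'$. Define
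$$A_n^\mu=A^\mu+\sqrt2\,\cos(nx^1)\,(a,0,b,0).$$
The added term has no component along $x^1$. Therefore both $A_n$ and $\partial_\mu A_n^\mu$ are bounded uniformly in $n$. The non-oscillating part of $-A_{n\mu}A_n^\mu$ is $-A_\mu A^\mu+W'$. Consequently,
$$(\Box_{A_n}+m^2)\phi=\sum_{j=\pm1,\pm2}e^{ijnx^1}r_j ,$$
with $r_j\in C_c^\infty(\Omega)$ independent of $n$. The function
$$\phi_n=\phi-\sum_j(jn)^{-2}e^{ijnx^1}r_j$$
has the same initial and final data as $\phi$. It satisfies $(\Box_{A_n}+m^2)\phi_n=O(1/n)$ in $L^2(\mathbb R^3)$, uniformly in time. The lower order coefficients of the operator are uniformly bounded, so the energy estimate gives $\|S_{A_n}u-v\|=O(1/n)$. ∎

*Proof of Theorem 2.* Let $\chi$ be a compactly supported cutoff equal to 1 for $|x|\le R+2T$. Choose $N>1/\varepsilon$ and points $a_1,\dots,a_N$ such that the translates of $\operatorname{supp}\chi$ by these points are disjoint. By (8), there is a $k$ supported away from all the translates such that
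$$w=\sum_{j=1}^N(\chi u)(\cdot-a_j)+k$$
is a state. Let $g$ be continuous, with $0\le g\le1$, equal to 1 for $|x|\le R$ and to 0 for $|x|\ge R+T$. By A,
$$\sum_jP_w\big(g(\cdot-a_j)\big)\le1 .$$
So for some $j$, translation covariance gives $P_v(g)\le1/N$ for the state $v=w(\cdot+a_j)$.

This state equals $u$ for $|x|\le R+2T$. Lemma 2 therefore applies with $O=\{|x|>R+T\}$. Together with B, it yields a pulse with $P_{S_Au}(g)<\varepsilon$. ∎

## 4. Concluding Remarks

The theorems apply to the known proposals. The positive energy part of any $u\in\mathcal S$ has charge at least 1, so it can be normalized continuously. Inserting it in the Newton-Wigner density, or in the currents of [3–5], gives a translation covariant rule obeying A and B. These rules signal to first order in the field and obey Theorem 2. So does every other continuous, translation covariant extension of them to $\mathcal S$. The causality of these currents for free motion is unaffected.

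Each part of requirements A and B is needed in Theorem 1(i).

- If positivity is dropped, the charge density is a counterexample.
- If the total probability may be less than 1, one can take $\min(|\phi|^2,\rho_0)\,d^3x$, with a fixed probability density $\rho_0$.
- If continuity is dropped, $P_u$ may be any function of the class of $u$ modulo compactly supported data.

Theorem 1(i) also holds for the minimally coupled Proca field. Here $u=(\mathbf b,\mathbf p)\in H(\mathrm{curl})\oplus H(\mathrm{div})$, the form $q$ is the sum of three KG forms, and
$$G=E_{12}\otimes(1-m^{-2}\nabla\operatorname{div})+E_{21}\otimes(\nabla^2-\nabla\operatorname{div}-m^2).$$
Again $G^2=\nabla^2-m^2$, electric pulses replace $G$ by $G-iV$, and (8) holds. Only two computations in Lemma 1 change. The matrix in (6) becomes $(\tfrac34E_{12}-\tfrac12m^2E_{21})\otimes1$, which is invertible. In Step 2, for $j\ne k$,
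$$[[G,x^j],x^k]=-(m^{-2}E_{12}+E_{21})\otimes(E_{jk}+E_{kj}).$$
Products of pairs of these matrices generate all matrices of the form $1\otimes N$. Hence the algebra contains $(m^{-2}E_{12}+E_{21})\otimes1$. It also contains
$$\sum_j[[G,x^j],x^j]=(-2m^{-2}E_{12}+4E_{21})\otimes1 .$$
These two matrices yield $E_{12}\otimes1$ and $E_{21}\otimes1$, and so all constant matrices, as required.

The results concern a one-particle theory in a prescribed classical field, where the probability is determined by the state at the time of detection. No restriction is placed on the frequencies in the pulses. Nothing is implied against scalar quantum electrodynamics, in which the number of particles can change, or against the approximate use of the KG equation in slowly varying fields.

Within this scope, the two objections of [1] combine into one valid statement. If a charged KG particle has a continuous position probability that respects causality, then this probability is affected neither by electromagnetic fields nor by the wave function itself.
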